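\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xcolor,mdframed}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[part]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newmdenv[backgroundcolor=black!10,hidealllines=true,skipabove=10pt]{greybox}

\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of $K$-closedness for semicommutative singular kernel projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain's method derives $K$-closedness of Hardy-type spaces from the
Calder\'on--Zygmund decomposition, and Moyart has recently carried it over to
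operator-valued functions on Ahlfors regular spaces. We give a short
self-contained proof of Moyart's theorem on the couple $(H_1,H_\infty)$. A
three-term identity in $L_2$ takes the place of the Marcinkiewicz theorem and of
the Wolff-type theorem of Kislyakov and Xu, and only step functions have to be
decomposed. The proof also removes the technical assumptions on the projection
and the size condition on its kernel.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

The subject goes back to a theorem of Jones \cite{Jones} on the analytic Hardy
spaces of the circle: with an absolute constant $C$,
\[
K_t(f,H_1(\T),H_\infty(\T))\le C\,K_t(f,L_1(\T),L_\infty(\T)),
\qquad f\in H_1(\T)+H_\infty(\T),\ t>0.
\]
Pisier \cite{Pisier} named this property \emph{$K$-closedness} and proved it by
factorization and duality. Bourgain \cite{Bourgain} then saw that, for the couple
$(H_1,H_2)$, all that matters is that the projection onto $H_2$ be a
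Calder\'on--Zygmund operator. To reach $(H_1,H_\infty)$ along these lines,
Kislyakov and Xu \cite{KX} proved a Wolff-type theorem, which glues two $K$-closed
couples whose ranges of exponents overlap.

Moyart \cite{Moyart} extended this circle of ideas to operator-valued functions.
To an orthogonal projection $P$ on a noncommutative space $L_2(N)$ one attaches the
\emph{abstract Hardy spaces} $H_p(P)$, obtained by closing $L_p(N)\cap P(L_2(N))$ in
$L_p(N)$. Our purpose is a simple proof of the following statement, whose terms
are defined in Parts 1 and 2.

\begin{mdframed}[skipabove=10pt]
\textbf{Main Theorem.} \textit{Let $M$ be a semifinite von Neumann algebra, $\X$ an
Ahlfors regular locally compact space, and $N=L_\infty(\X)\bar\otimes M$. If an
orthogonal projection $P$ on $L_2(N)$ is given by a singular kernel on $\X$, then
$(H_1(P),H_\infty(P))$ is quasi-complemented in $(L_1(N),L_\infty(N))$, with a
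constant that depends only on $\X$ and on the kernel.}
\end{mdframed}
\vspace{5pt}

This is the main result of \cite{Moyart}, with two hypotheses removed. There the
kernel also obeys a size condition, and $P$ is subject to ``technical
assumptions'', which are density and duality properties of its Hardy spaces in
all order-continuous interpolation spaces and their duals.

The proof in \cite{Moyart} goes through a weak type $(1,1)$ estimate, Marcinkiewicz
interpolation, and the $K$-closedness of $(H_1,H_2)$ for $P$ and $P^\perp$. It
ends with an appeal to a theorem of \cite{Moyart2}, which rests on duality and on
the Wolff-type theorem. The proof below uses no interpolation theorem and no
exponent other than $1$, $2$ and $\infty$. Given $x=y+z$ with $y\in L_1$ and
$z\in L_\infty$, we estimate the pairing of $y$ with an element $h=y'+z'$ of the
range of $P^\perp$. We apply the Calder\'on--Zygmund decomposition \emph{to both}
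$y$ and $y'$. Orthogonality then leaves three terms, each bounded in one step
(Lemma \ref{pairing}), and the Hahn--Banach theorem finishes the proof.

Lemmas \ref{split} and \ref{pairing} are the new part of the argument. The other
ingredients have known sources. Inequality \eqref{bourgain} is Bourgain's device,
in the noncommutative form found in \cite{Moyart}. The Hahn--Banach step is an
instance of Pisier's duality between $K$-closed and $J$-closed couples
\cite{Pisier}. The decomposition, proved in full in Part 3, is the one that
Cadilhac, Conde-Alonso and Parcet \cite{CCP} devised for regular filtrations,
building on Cuculescu \cite{Cuculescu} and Parcet \cite{Parcet}; the
Cauchy--Schwarz estimate in Lemma \ref{onecube} is also their idea. The paper
\cite{Moyart} uses their other, nonregular, decomposition, and treats the diagonal
and off-diagonal bad parts separately. Here one estimate covers the whole bad part.
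Since we work with step functions, all sums are finite, and Christ's theorem on
dyadic cubes \cite{Christ} can be replaced by a construction of a few lines.

\part{Preliminaries}

\section{Noncommutative integration}

Let $N$ be a von Neumann algebra with a normal semifinite faithful trace $\sigma$.
We write $L_p=L_p(N)$ and $\ip xy=\sigma(xy^*)$. Only basic facts are needed (see
\cite{PX}): H\"older's inequality, the duality $L_\infty=(L_1)^*$, and the bound
$\sigma(\bigvee_je_j)\le\sum_j\sigma(e_j)$ for projections. We also use that, for
$v\in L_2$,
\begin{equation}\label{norming}
\|v\|_1=\sup_{\|h\|_\infty\le1}|\ip hv|,\qquad
\|v\|_\infty=\sup_{\|h\|_1\le1}|\ip hv|,
\end{equation}
where $h$ ranges over $L_1\cap L_\infty$ and the value $+\infty$ is allowed.

\section{Abstract Hardy spaces}

Let $P$ be an orthogonal projection on $L_2$, and let $P^\perp=I-P$. The space
$H_1(P)$ is the norm closure of $L_1\cap P(L_2)$ in $L_1$, and $H_\infty(P)$ is the
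w*-closure of $L_\infty\cap P(L_2)$ in $L_\infty$. By w*-continuity,
\begin{equation}\label{orth}
\ip xh=0\qquad\text{for } x\in H_\infty(P),\ h\in L_1\cap P^\perp(L_2).
\end{equation}
The couple $(H_1(P),H_\infty(P))$ is \emph{quasi-complemented} in $(L_1,L_\infty)$
with constant $C$ if, whenever $y\in L_1$, $z\in L_\infty$ and
$y+z\in H_1(P)+H_\infty(P)$, one can write $y+z=y_0+z_0$ with
\[
y_0\in H_1(P),\quad z_0\in H_\infty(P),\quad
\|y_0\|_1\le C\|y\|_1,\quad \|z_0\|_\infty\le C\|z\|_\infty.
\]
This implies $K$-closedness with the same constant.

\part{Bourgain's method without interpolation}

\section{Projections of Calder\'on--Zygmund type}

In this section $N$ is any semifinite von Neumann algebra.

\begin{greybox}
A bounded operator $T$ on $L_2$ is of \emph{Calder\'on--Zygmund type} with constant
$C\ge1$ if, for all $t>0$ and $f\in L_1\cap L_2$ with $\|f\|_1\le t$, there exist
$b\in L_1\cap L_2$ and a projection $p\in N$ such that
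\[
\|f-b\|_2^2\le Ct,\qquad \|b\|_1\le Ct,\qquad
\sigma(1-p)\le Ct,\qquad \|p\,T(b)\,p\|_1\le Ct.
\]
\end{greybox}
\vspace{5pt}

Up to scaling, this is the notion of \cite{Moyart} with the bound on $\|b\|_1$ added.

\begin{mdframed}[skipabove=10pt]
\begin{theo}\label{abstract}
Let $P$ be an orthogonal projection on $L_2$ such that $P$ and $P^\perp$ are of
Calder\'on--Zygmund type with constant $C$. Then $(H_1(P),H_\infty(P))$ is
quasi-complemented in $(L_1,L_\infty)$ with constant $93C$.
\end{theo}
\end{mdframed}
\vspace{5pt}

We prove three lemmas under the hypothesis of the theorem, which is symmetric in
$P$ and $P^\perp$. Call $y\in L_1\cap L_2$ \emph{$(P,t)$-admissible} if
\[
\|y\|_1\le t\qquad\text{and}\qquad
|\ip yh|\le\|h\|_1\quad\text{for all }h\in L_1\cap P^\perp(L_2).
\]

\begin{lemm}\label{split}
Every $(P,t)$-admissible $y$ can be written $y=a+u$, with $a\in P(L_2)$,
$\|a\|_1\le10Ct$ and $\|u\|_2^2\le25Ct$.
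\end{lemm}

\begin{proof}
Take $b$ and $p$ associated with $T=P^\perp$ and $f=y$, and put $w=P^\perp b$. Since
$w=pwp+(1-p)w+pw(1-p)$, H\"older's inequality gives
\begin{equation}\label{bourgain}
\|w\|_1\le Ct+2\sqrt{Ct}\,\|w\|_2 .
\end{equation}
In particular $w\in L_1\cap P^\perp(L_2)$, so $y$ may be tested against $w$:
\[
\|w\|_2^2=\ip bw=\ip yw-\ip{y-b}{w}
\le\|w\|_1+\sqrt{Ct}\,\|w\|_2\le Ct+3\sqrt{Ct}\,\|w\|_2 .
\]
Hence $\|w\|_2\le4\sqrt{Ct}$, and then $\|w\|_1\le9Ct$ by \eqref{bourgain}. Take
$a=Pb=b-w$ and $u=(y-b)+w$.
\end{proof}

\begin{lemm}\label{pairing}
Let $y$ be $(P,t)$-admissible. Let $h=y'+z'\in P^\perp(L_2)$, where $y',z'\in L_2$,
$\|y'\|_1\le t$ and $\|z'\|_\infty\le1$. Then $|\ip yh|\le46Ct$.
\end{lemm}

\begin{proof}
For $g\in L_1\cap P(L_2)$ we have $\ip{y'}{g}=-\ip{z'}{g}$, so $y'$ is
$(P^\perp,t)$-admissible. Lemma \ref{split}, applied to $P$ and to $P^\perp$, gives
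$y=a+u$ and $y'=a'+u'$ with $a\in P(L_2)$ and $a'\in P^\perp(L_2)$. As $a$ is
orthogonal to both $h$ and $a'$,
\[
\ip yh=\ip uh=\ip{u}{z'}+\ip{u}{u'}+\ip{y}{a'} .
\]
In modulus, the first term is at most $\|u\|_1\le\|y\|_1+\|a\|_1\le11Ct$. The second
is at most $\|u\|_2\|u'\|_2\le25Ct$. The third is at most $\|a'\|_1\le10Ct$, because
$y$ is admissible.
\end{proof}

\begin{lemm}\label{correct}
If $y$ is $(P,t)$-admissible, there is $v\in L_1\cap L_\infty$ with
$P^\perp v=P^\perp y$, $\|v\|_1\le46Ct$ and $\|v\|_\infty\le46C$.
\end{lemm}

\begin{proof}
Consider on $L_2$ the seminorm
\[
\rho(h)=\inf\{\|y'\|_1+t\|z'\|_\infty\ :\ h=y'+z',\ y',z'\in L_2\}.
\]
Cutting the spectrum of $|h|$ at height $\|h\|_2/\sqrt t$ shows that
$\rho(h)\le2\sqrt t\,\|h\|_2$. Lemma \ref{pairing} applies to every
$h\in P^\perp(L_2)$ with $\rho(h)<t$, so by homogeneity $|\ip hy|\le46C\rho(h)$ on
$P^\perp(L_2)$. By the Hahn--Banach and Riesz theorems there is $v\in L_2$ such that
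$\ip hv=\ip hy$ on $P^\perp(L_2)$ and $|\ip hv|\le46C\rho(h)$ on all of $L_2$. The
first property says that $P^\perp v=P^\perp y$. The second gives the two bounds, by
\eqref{norming} and the inequality $\rho(h)\le\min(\|h\|_1,t\|h\|_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Let $y+z=x_1+x_\infty$ with $y\in L_1$, $z\in L_\infty$, $x_1\in H_1(P)$ and
$x_\infty\in H_\infty(P)$. Put
\[
\delta=y-x_1=x_\infty-z\in L_1\cap L_\infty\subset L_2,
\]
and let $\alpha>\|y\|_1$, $\beta>\|z\|_\infty$. Approximating $x_1$, we find
$x_1'\in L_1\cap P(L_2)$ with $\|\delta+x_1'\|_1\le\alpha$. For
$h\in L_1\cap P^\perp(L_2)$, \eqref{orth} gives $\ip{\delta+x_1'}{h}=-\ip zh$. Thus
$(\delta+x_1')/\beta$ is $(P,\alpha/\beta)$-admissible, and Lemma \ref{correct}
provides $v$ with
\[
P^\perp v=P^\perp\delta,\qquad\|v\|_1\le46C\alpha,\qquad\|v\|_\infty\le46C\beta .
\]
If $y$ and $z$ are nonzero, we choose $\alpha=2\|y\|_1$ and $\beta=2\|z\|_\infty$. If
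one of them is zero, the bound
$\|P^\perp\delta\|_2^2\le\|v\|_1\|v\|_\infty\le(46C)^2\alpha\beta$ can be made
arbitrarily small; so $P^\perp\delta=0$ and we take $v=0$. In both cases
$\delta-v\in L_1\cap L_\infty\cap P(L_2)$, whence
\[
y_0:=y-v=x_1+(\delta-v)\in H_1(P),\qquad
z_0:=z+v=x_\infty-(\delta-v)\in H_\infty(P).
\]
Moreover $\|y_0\|_1\le93C\|y\|_1$ and $\|z_0\|_\infty\le93C\|z\|_\infty$.
\end{proof}

\section{Singular kernels}

An \emph{Ahlfors regular locally compact space} is a metric space $(\X,d)$ with
relatively compact open balls $B_r(x)$, carrying a Radon measure $|\cdot|$ such
that, for some $\nu>0$, $|B_r(x)|\simeq r^\nu$ for $0<r<\operatorname{diam}\X$. We
retain only two consequences: $|\X|=\infty$ when $\X$ is unbounded, and there is a
constant $D\ge1$ with
\begin{equation}\label{doubling}
0<|B_{90r}(x)|\le D\,|B_r(x)|<\infty,\qquad x\in\X,\ r>0 .
\end{equation}

\begin{greybox}
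A \emph{singular kernel} is a continuous scalar function $k(x,y)$, defined for
$x\ne y$, that satisfies the $L_2$-H\"ormander condition: for some
$\Lambda<\infty$, all $c\in\X$ and all $r>0$,
\begin{equation}\label{hormander}
\sum_{j\ge0}|A_j|^{1/2}\,\omega_j\le\Lambda,
\end{equation}
where $A_j=B_{2^{j+1}r}(c)\setminus B_{2^jr}(c)$ and
$\omega_j=\sup_{y\in B_{r/3}(c)}\|k(\cdot,y)-k(\cdot,c)\|_{L_2(A_j)}$.
\end{greybox}
\vspace{5pt}

From now on $(M,\tau)$ is a semifinite von Neumann algebra, and
$N=L_\infty(\X)\bar\otimes M$ carries the trace $\sigma=\int\otimes\,\tau$. Then
$L_p(N)=L_p(\X,L_p(M))$ for $p=1,2$. We identify $m\in M$ with $1\otimes m\in N$. An
operator $T$ on $L_2(N)$ is \emph{given by} $k$ if $T=S\otimes I$, where $S$ is
bounded on $L_2(\X)$ and $S\varphi(x)=\int k(x,y)\varphi(y)\,dy$ for compactly
supported $\varphi$ and almost every $x$ outside the support of $\varphi$. Such a $T$
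commutes with left and right multiplication by elements of $M$.

\begin{mdframed}[skipabove=10pt]
\begin{theo}\label{CZ}
If $T$ is given by a kernel satisfying \eqref{hormander}, then $T$ is of
Calder\'on--Zygmund type with constant $25D(1+\Lambda)$. The elements $b$ and $p$ can
be chosen independently of $T$.
\end{theo}
\end{mdframed}
\vspace{5pt}

The proof occupies Part 3.

\section{Projections given by singular kernels}

\begin{proof}[Proof of the Main Theorem]
If $P$ is given by $k$, then $P^\perp$ is given by $-k$. By Theorem \ref{CZ} both are
of Calder\'on--Zygmund type with constant $25D(1+\Lambda)$, and Theorem
\ref{abstract} applies.
\end{proof}

The application to Sobolev spaces in \cite{Moyart} involves matrices of kernels.
These are covered as well.

\begin{coro}
Let $P=(T_{ij})$ be an orthogonal projection on $L_2(N^{\oplus n})$ whose entries are
given by singular kernels. Then $(H_1(P),H_\infty(P))$ is quasi-complemented in
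$(L_1(N^{\oplus n}),L_\infty(N^{\oplus n}))$, with a constant independent of $M$.
\end{coro}

\begin{proof}
Given $f=(f_j)$ with $\|f\|_1\le t$, let $b_j,p_j$ be associated with $f_j$ by Theorem
\ref{CZ}. Put $b=(b_j)$, and let every coordinate of $p$ be $\bigwedge_jp_j$. This
choice shows that $P$ and $P^\perp$ are of Calder\'on--Zygmund type with constant
$25n^2D(1+\Lambda)$, where $\Lambda$ is the largest of the constants of the kernels.
Apply Theorem \ref{abstract}.
\end{proof}

\part{Appendix: the decomposition of a step function}

\section{Cubes}

Fix $o\in\X$ and $\varepsilon>0$. For $n\ge0$ let $r_n=10^n\varepsilon$, and let
$Z_n\ni o$ be a maximal set of points at mutual distances at least $r_n$. It meets
each ball in a finite set. Let $\pi_n(x)$ be the point of $Z_n$ nearest to $x$, ties
being broken by a fixed enumeration. Then $\pi_n$ is a Borel map,
$d(x,\pi_n(x))<r_n$, and $\pi_n(x)=c$ whenever $c\in Z_n$ and $d(x,c)<r_n/2$.

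The \emph{cube of order $n$ with centre $c\in Z_n$} is
$Q=(\pi_n\circ\dots\circ\pi_0)^{-1}(c)$. Cubes of different orders are regarded as
distinct. The cubes of order $n$ partition $\X$, and $Q$ lies in its \emph{parent}
$\hat Q$, the cube of order $n+1$ with centre $\pi_{n+1}(c)$. Since
$r_0+\dots+r_{n-1}<r_n/9$, we have
\[
B_{r_n/3}(c)\subset Q\subset B_{2r_n}(c),\qquad \hat Q\subset B_{30r_n}(c).
\]
With $Q^*=B_{6r_n}(c)$, \eqref{doubling} gives
\begin{equation}\label{regular}
|\hat Q|\le D|Q|,\qquad|Q^*|\le D|Q| .
\end{equation}
We write $f_Q=|Q|^{-1}\int_Qf$. A \emph{step function} is a finite sum of terms
$1_Q\otimes m$, with $Q$ of order $0$ and $m\in(L_1\cap L_\infty)(M)$.

Throughout this part, $T$ is given by a kernel $k$ satisfying \eqref{hormander}. The
kernel enters only through the following lemma.

\begin{lemm}\label{onecube}
Let $F\ge0$ be a step function vanishing outside a cube $Q$, with $F_Q\le D$. Let
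$G=F-1_Q\otimes F_Q$, and let $e\in M$ be a projection of finite trace. Then
\[
\int_{\X\setminus Q^*}\big(\|e\,TG(x)\|_1+\|TG(x)\,e\|_1\big)\,dx
\le4D\Lambda\,|Q|\,\tau(e).
\]
\end{lemm}

\begin{proof}
Let $Q$ have order $n$ and centre $c$. We use \eqref{hormander} with $r=6r_n$, so that
$Q\subset B_{r/3}(c)$ and the sets $A_j$ partition $\X\setminus Q^*$. For almost every
$x\notin Q^*$,
\[
TG(x)=\int_Q\phi(x,y)F(y)\,dy,\qquad\text{where}\quad
\phi(x,y)=k(x,y)-\frac1{|Q|}\int_Qk(x,y')\,dy' .
\]
By Minkowski's inequality, $\|\phi(\cdot,y)\|_{L_2(A_j)}\le2\omega_j$ for $y\in Q$.

Put $\kappa=D|Q|\tau(e)$ and let $v\in M$ be a contraction. The Cauchy--Schwarz
inequality in $L_2(M)$ gives
\[
|\tau(eF(y)v)|=|\tau(eF(y)^{1/2}\cdot F(y)^{1/2}ve)|
\le\tau(eF(y))^{1/2}\,\tau(ev^*F(y)ve)^{1/2}.
\]
Since $F_Q\le D$, both $\tau(eF(y))$ and $\tau(ev^*F(y)ve)$ have integral at most
$\kappa$ over $Q$. Applying Cauchy--Schwarz in $y$ and taking the supremum over $v$,
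we get
\[
\|e\,TG(x)\|_1^2\le\kappa\int_Q|\phi(x,y)|^2\,\tau(eF(y))\,dy .
\]
The integral of the right-hand side over $A_j$ is at most $4\kappa^2\omega_j^2$. Hence
$\int_{A_j}\|e\,TG(x)\|_1\,dx\le2\kappa|A_j|^{1/2}\omega_j$, and the sum over $j$ is at
most $2\kappa\Lambda$. The term $TG(x)\,e$ is treated by taking adjoints, which only
replaces $\phi$ by $\bar\phi$.
\end{proof}

\section{The decomposition}

\begin{mdframed}[skipabove=10pt]
\begin{prop}\label{positive}
Let $f\ge0$ be a step function with $\|f\|_1\le t$. There are a step function $b$ and
a projection $p\in N$, independent of $T$, such that
\[
\|f-b\|_2^2\le Dt,\qquad\|b\|_1\le2t,\qquad\sigma(1-p)\le Dt,\qquad
\|p\,T(b)\,p\|_1\le4D\Lambda t .
\]
\end{prop}
\end{mdframed}

\begin{proof}
Let $R$ be a cube with centre $o$, of order so large that $f$ vanishes outside $R$
and
\begin{equation}\label{top}
R=\X\ \text{ if $\X$ is bounded},\qquad f_R\le1\ \text{ if $\X$ is unbounded}.
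\end{equation}
The second condition can be met because $\int f\in M$ and $|\X|=\infty$. Let $\cQ$ be
the finite tree consisting of $R$ and its descendants.

\smallskip
\emph{The projections.} Start from $q_{\hat R}=1$ and define, going down the tree,
\[
m_Q=q_{\hat Q}f_Qq_{\hat Q},\qquad e_Q=1_{(1,\infty)}(m_Q),\qquad q_Q=q_{\hat Q}-e_Q .
\]
As $e_Q\le q_{\hat Q}$, each $q_Q$ is a projection. The spectral theorem gives
\[
e_Q\le e_Qm_Q,\qquad q_Qm_Qe_Q=0,\qquad q_Qf_Qq_Q=m_Q-e_Qm_Q\le q_Q .
\]
For $Q\ne R$ we have $f_Q\le Df_{\hat Q}$ by \eqref{regular}, and therefore
$m_Q\le Dq_{\hat Q}f_{\hat Q}q_{\hat Q}\le D$.

Put $F^Q=1_Q\,q_{\hat Q}fq_{\hat Q}$, whose mean over $Q$ is $m_Q$, and
\[
\Delta^Q=1_Q\,(q_{\hat Q}fq_{\hat Q}-q_Qfq_Q)=e_QF^Q+q_QF^Qe_Q ,
\]
whose mean over $Q$ is $e_Qm_Q$. Telescoping along each branch, we obtain
\[
f=g_0+\sum_{Q\in\cQ}\Delta^Q,\qquad\text{where}\quad
g_0=\sum_{Q\in\cQ\text{ of order }0}1_Q\otimes q_Qf_Qq_Q\ge0 .
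\]
Taking the trace yields
\begin{equation}\label{mass}
\sum_{Q\in\cQ}|Q|\,\tau(e_Q)\le\sigma(g_0)+\sum_{Q\in\cQ}|Q|\,\tau(e_Qm_Q)
=\|f\|_1\le t .
\end{equation}

\emph{The good part.} Define
\[
g=g_0+\sum_{Q\in\cQ\setminus\{R\}}1_Q\otimes e_Qm_Q,\qquad b=f-g,\qquad
p=1-\bigvee_{Q\in\cQ}1_{Q^*}\otimes e_Q .
\]
Along a branch, the projections $e_Q$ and the last projection $q_Q$ are mutually
orthogonal, so $0\le g\le D$. By \eqref{mass}, $\|g\|_1\le t$. Hence
$\|g\|_2^2\le Dt$ and $\|b\|_1\le2t$. By \eqref{regular} and \eqref{mass},
$\sigma(1-p)\le Dt$.

\smallskip
\emph{The bad part.} With $G^Q=F^Q-1_Q\otimes m_Q$ we have
\[
T(b)=\big(e_Q\,TF^Q+q_Q\,(TF^Q)\,e_Q\big)\big|_{Q=R}
+\sum_{Q\in\cQ\setminus\{R\}}\big(e_Q\,TG^Q+q_Q\,(TG^Q)\,e_Q\big).
\]
By the definition of $p$, we have $pe_Q=e_Qp=0$ on $Q^*$. So the term of index $Q$
vanishes on $Q^*$ once it is multiplied by $p$ on both sides. The term of index $R$
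disappears altogether, since by \eqref{top} either $R^*=\X$ or $e_R=0$. Lemma
\ref{onecube} applies to each of the other terms, and \eqref{mass} gives
\[
\|p\,T(b)\,p\|_1\le4D\Lambda\sum_{Q\in\cQ\setminus\{R\}}|Q|\,\tau(e_Q)\le4D\Lambda t.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{CZ}]
Let $f\in L_1\cap L_2$ with $\|f\|_1\le t$. The averaging operator
$f\mapsto\sum_{Q\text{ of order }0}1_Q\otimes f_Q$ is a contraction on $L_1$ and on
$L_2$. It tends strongly to the identity on $L_2$ as $\varepsilon\to0$, as one checks
on $\varphi\otimes m$ with $\varphi\in C_c(\X)$. Take $\varepsilon$ small, keep
finitely many cubes, and replace each remaining $f_Q$ by
$f_Q1_{[0,\lambda]}(|f_Q|)$ with $\lambda$ large. This produces a step function $f'$
with $\|f'\|_1\le t$ and $\|f-f'\|_2^2\le t$.

Write $f'=\sum_{j=0}^3i^jf_j$ with positive step functions $f_j$ such that
$\|f_j\|_1\le t$, and let $b_j,p_j$ be given by Proposition \ref{positive}. Then
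$b=\sum_ji^jb_j$ and $p=\bigwedge_jp_j$ satisfy
\[
\|f-b\|_2\le(1+4\sqrt D)\sqrt t,\qquad\|b\|_1\le8t,\qquad\sigma(1-p)\le4Dt,\qquad
\|p\,T(b)\,p\|_1\le16D\Lambda t .
\qedhere
\]
\end{proof}

\end{document}
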